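\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,thm-restate,geometry}

\title{\.Zuk's criterion up to coarse equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}[example]{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{question}[example]{Question}
\theoremstyle{remark}
\newtheorem{remark}[example]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\maketitle

\begin{abstract}
A sequence of bounded degree $2$-complexes has geometric property (T) if the second eigenvalues of its links stay below $1/2$.
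We study how small these eigenvalues can be made within one coarse equivalence class.
For quotients of $\tilde A_2$-buildings of order $q$ with growing injectivity radius, the optimum over tripartite complexes is $(1+o(1))/\sqrt q$.
Thus Ramanujan complexes are asymptotically optimal in their coarse class, and no analogue of graph powering improves their links.
This follows from a fixed point theorem for buildings with an asymptotically sharp threshold.
We also show that no warped system of a $C^1$ action satisfies the criterion, although some have geometric property (T), and we exhibit a coarse space for which the eigenvalues can be made arbitrarily small.
\end{abstract}

\section{Introduction}
Geometric property (T) is a strong form of expansion, due to Willett and Yu \cite{WilYu12,WilYu14}.
Winkel \cite{Win} extended it to non-discrete spaces, such as manifolds and warped systems, and proved that it remains a coarse invariant there.
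In \cite[Question 9.1(2)]{WilYu14} it is asked whether it has necessary or sufficient conditions of a graph theoretic nature.
Alekseev and Drigalla \cite{AleDri} gave a sufficient one, modelled on the criterion of \.Zuk and Ballmann--\'Swi\k{a}tkowski \cite{Zuk,BalSwi}: the second eigenvalues of all links should be bounded by a number smaller than $1/2$.
Complexes whose links have small second eigenvalue are known as \emph{local spectral expanders}.

The criterion depends on the triangulation, whereas its conclusion does not.
One may therefore try to apply it after replacing the space by a coarsely equivalent complex.
For graphs such replacements are very effective: taking powers of the lazy random walk on an expander makes the second eigenvalue as small as we like.
A corresponding operation on complexes was sought by Kaufman and Parzanchevski \cite{KauPar}, who constructed powers of Ramanujan complexes that are again local spectral expanders.

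This article investigates how much can be gained by any such replacement.
For a weighted $2$-complex $Y$, let $\lambda(Y)$ be the largest second eigenvalue of a link.
The \emph{link constant} $\lambda(X)$ of a coarse space $X$ is the infimum of $\sup_n\lambda(Y_n)$, taken over the bounded degree sequences of tripartite complexes that are coarsely equivalent to $X$ (see Definition \ref{def-link-constant}).
Tripartite complexes also account for two-sided local spectral expanders, by Remark \ref{rem-two-sided}.
We always have $\lambda(X)\leq1/2$, and strict inequality implies geometric property (T).

Our main result is a fixed point theorem.
It needs no bound on the degrees or the weights, and the building may be exotic.

\begin{restatable*}{theorem}{fixedpoint}\label{thm-fixed-point}
There is an absolute constant $C$ with the following property.
Let $Y$ be a finite tripartite weighted complex with
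\[\lambda(Y)<\frac{1-Cq^{-1/6}}{\sqrt q}.\]
Then every isometric action of $\pi_1(Y)$ on an $\tilde A_2$-building of order $q$ has a fixed point.
\end{restatable*}

The links of the building itself have second eigenvalue $\sqrt q/(q+1)$, so the threshold is asymptotically sharp.
Fixed point theorems of this kind go back to Wang \cite{Wan98,Wan00}, Gromov \cite{Gro} and Izeki--Nayatani \cite{IzeNay}.
The last authors compare tangent cones with Hilbert space through an invariant $\delta$, and they show that $\delta<1/2$ for the building of $\mathrm{PGL}_3(\mathbb Q_2)$.
We do not estimate $\delta$.
Instead, we split a measure on the projective plane into a generic part and a part carried by few lines, and control the two parts by different means.

\begin{restatable*}{theorem}{ramanujan}\label{thm-ramanujan}
Let $X=\bigsqcup_n\Gamma_n\backslash Z_n$, where $Z_n$ is an $\tilde A_2$-building of order $q$ and $\Gamma_n$ acts freely and cocompactly by type-preserving automorphisms.
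If the injectivity radii tend to infinity, then
\[\max\left\{\frac{1-Cq^{-1/6}}{\sqrt q},\frac1{6+3\sqrt{q+1}}\right\}\leq\lambda(X)\leq\frac{\sqrt q}{q+1}.\]
\end{restatable*}

This applies to the tripartite two-dimensional Ramanujan complexes of \cite{LSV}.
Hence there is no operation that preserves the coarse type of a local spectral expander and can always make its link eigenvalues arbitrarily small.
The link constant is also positive for box spaces of all infinite linear groups (see Proposition \ref{prop-linear}).
For special spaces, however, unlimited improvement is possible.

\begin{restatable*}{theorem}{vanishing}\label{thm-vanishing}
The groups $\SL_{3\cdot2^n}(\mathbb F_2)$ have Cayley graphs of bounded degree whose disjoint union $X$ satisfies $\lambda(X)=0$.
\end{restatable*}

Finally, we turn to the two classes of non-discrete spaces considered in \cite{Win}.
Closed manifolds of non-positive curvature and large injectivity radius never satisfy the criterion (see Proposition \ref{prop-manifolds}); this is essentially a consequence of \cite{Wan98}.
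For warped systems the fundamental group need not give any information, and we use the derivative of the action instead.

\begin{restatable*}{theorem}{warped}\label{thm-warped}
Let a finitely generated group act by $C^1$ diffeomorphisms on a closed connected manifold of positive dimension, and let $X$ be the warped system.
Then every model $Y$ of $X$, tripartite or not, has $\lambda(Y)\geq1/2$.
In particular, $\lambda(X)=1/2$.
\end{restatable*}

Toyota \cite{Toy} showed that free isometric actions do not even give geometric property (T).
Other actions do (see Example \ref{ex-torus}), so the criterion is not necessary, even up to coarse equivalence.
We do not obtain a necessary and sufficient condition, and Theorem \ref{thm-ramanujan} determines $\lambda(X)$ only asymptotically.

\section{Preliminaries on links}
Our coarse spaces are coarsely equivalent to disjoint unions $\bigsqcup_nX_n$ of finite connected graphs with uniformly bounded degree and $2\leq|X_n|\to\infty$.
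Different components are at infinite distance.
A coarse equivalence matches up the components, and we index them accordingly.
Such a union of graphs has \emph{geometric property (T)} if its Laplacian has spectral gap in the maximal completion $C^*_{\max}(X)$ of the algebra of operators with controlled support.
For this characterisation and for coarse invariance, see \cite{WilYu14,Win}.

\begin{definition}
A \emph{weighted complex} is a connected, pure, two-dimensional simplicial complex $Y$ with a weight $w(x,y,z)>0$ on each triangle.
Put $w(x,y)=\sum_zw(x,y,z)$ and $m(x)=\sum_yw(x,y)$.
\begin{enumerate}[(i)]
\item The \emph{link} of $x$ is the random ordered pair $(y,z)$ with law $w(x,y,z)/m(x)$.
\item We write $\lambda(Y)$ for the least $\lambda\geq0$ such that, in every link, $\E f(y)f(z)\leq\lambda\E f(y)^2$ for all real $f$ with $\E f(y)=0$.
\item The complex is \emph{tripartite} if its vertices have three types and every triangle contains all three.
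\end{enumerate}
\end{definition}

In a tripartite complex we can order the pair $(y,z)$ by type.
The inequality $\lambda(Y)\leq\lambda$ is then equivalent to
\begin{equation}\label{eq-cov}
|\Cov(f(y),g(z))|\leq\lambda\sqrt{\Var f(y)\Var g(z)}
\end{equation}
for all links and all real $f,g$.
Indeed, \eqref{eq-cov} follows by applying the definition to the function that equals $f$ on one side and $\pm g$ on the other, both centred and normalised.
Conversely, a function with mean zero has opposite means on the two sides, so $\E f(y)f(z)\leq\Cov(f(y),f(z))$.

\begin{definition}\label{def-link-constant}
A \emph{model} of $X$ is a sequence $Y=(Y_n)$ of finite weighted complexes, with degrees at most $D$ and weights in $[1,D]$ for some $D$, such that the disjoint union of the $1$-skeleta is coarsely equivalent to $X$.
Put $\lambda(Y)=\sup_n\lambda(Y_n)$.
The \emph{link constant} $\lambda(X)$ is the infimum of $\lambda(Y)$ over all tripartite models.
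\end{definition}

The link constant is a coarse invariant by definition.
It does not depend on finitely many components, since each of them can be replaced by a single triangle.

\begin{remark}\label{rem-two-sided}
Suppose that the non-trivial eigenvalues of all links of $Y$ lie in $[-\lambda,\lambda]$.
Take three copies of the vertex set, with a triangle $\{(x,1),(y,2),(z,3)\}$ of weight $w(x,y,z)$ for each ordered triangle of $Y$.
The resulting tripartite complex satisfies \eqref{eq-cov}.
So lower bounds on $\lambda(X)$ also apply to two-sided local spectral expanders.
\end{remark}

The next construction is a variant of those in \cite{LMY,Gol}.

\begin{lemma}\label{lem-half}
We have $\lambda(X)\leq1/2$ for every $X$.
\end{lemma}
\begin{proof}
Use the vertex set $X_n\times\{1,2,3\}$.
For each edge $e$ of $X_n$ and each $(x,y,z)\in e^3$, add weight $1$ to the triangle $\{(x,1),(y,2),(z,3)\}$.
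In the link of $(x,1)$ we choose a uniform neighbour $v$ of $x$, and then choose $y,z$ independently from $\{x,v\}$.
Thus $\Cov(f(y),g(z))=\frac14\Cov(f(v),g(v))$.
Since $\Var f(y)\geq\frac12\Var f(v)$ and likewise for $g$, we get \eqref{eq-cov} with $\lambda=1/2$.
\end{proof}

The following is a weighted form of the criterion in \cite{AleDri}.

\begin{proposition}\label{prop-zuk}
If $X$ has a model $Y$ with $\lambda=\lambda(Y)<1/2$, then $X$ has geometric property (T).
\end{proposition}
\begin{proof}
Let $\Delta f(x)=\sum_yw(x,y)(f(x)-f(y))$, and let $M$ be multiplication by $m$.
For a vertex $x$ put $\xi_y=f(y)-f(x)$.
The quadratic form
\[m(x)\left((1-\lambda)|\E\xi_y|^2+\lambda\E|\xi_y|^2-\E\xi_y\overline{\xi_z}\right)\]
defines a positive operator $Q_x$ supported on the star of $x$.
Using $2\operatorname{Re}\xi_y\overline{\xi_z}=|\xi_y|^2+|\xi_z|^2-|f(y)-f(z)|^2$ we find
\[\sum_xQ_x=(1-\lambda)\Delta M^{-1}\Delta-(1-2\lambda)\Delta.\]
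Colour the vertices with finitely many colours so that vertices of one colour have disjoint stars.
The sum over one colour has a square root with controlled support, so it is positive in $C^*_{\max}$.
As $M\geq1$, we get $\Delta^2\geq(1-2\lambda)\Delta$ in $C^*_{\max}$.
A colouring of the edges shows in the same way that $\Delta$ lies between two positive multiples of the graph Laplacian.
Hence both have spectral gap.
\end{proof}

\section{A fixed point criterion}\label{sec-criterion}
In this section $Z$ is a complete separable CAT(0) space with a base point $o$; see \cite{BriHae} for background.
A random point $p\in Z$ taking finitely many values has a \emph{barycentre} $b$, the unique minimiser of $\E d(p,b)^2$.
It depends continuously on the values and their probabilities, and satisfies
\begin{equation}\label{eq-variance}
\E d(p,z)^2\geq\E d(p,b)^2+d(b,z)^2\qquad(z\in Z),
\end{equation}
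see \cite{Stu}.

\begin{definition}
A weighted complex is \emph{contracting for $Z$} if there is $\rho<1$ such that, for every link and every map $y\mapsto p_y$ from its vertices to $Z$,
\[\min_{b\in Z}\E d(p_y,b)^2\leq\rho\,\E d(p_y,p_z)^2.\]
\end{definition}

We need the criterion for finite complexes and for ultraproducts of models.
Fix a non-principal ultrafilter.
The ultraproduct of a sequence of bounded degree graphs is a graph, whose vertex set carries the Loeb probability measure $\mu$ (see \cite{EleSze}).
Its edges split into finitely many measure-preserving matchings, so
\begin{equation}\label{eq-transport}
\int\sum_yF(x,y)\,d\mu(x)=\int\sum_yF(y,x)\,d\mu(x)
\end{equation}
for non-negative measurable $F$ on pairs in the same component.
For a model, the triangles, the weights and the bound on the link eigenvalues pass to the ultraproduct.
For a finite complex we let $\mu$ be the counting measure.

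A \emph{flat cocycle} measurably assigns an isometry $c(x,y)=c(y,x)^{-1}$ of $Z$ to each oriented edge, such that $d(o,c(x,y)o)$ is bounded and $c(x,y)c(y,z)=c(x,z)$ on almost every triangle.
An \emph{invariant section} is a measurable map $u$ to $Z$ with $u(x)=c(x,y)u(y)$ on almost every edge.
For finite complexes, the following is the method of \cite{Wan00,Gro,IzeNay}.

\begin{proposition}\label{prop-section}
Let $Y$ be a finite weighted complex or the ultraproduct of a model.
If $Y$ is contracting for $Z$, then every flat cocycle has an invariant section.
\end{proposition}
\begin{proof}
For square integrable maps $u,v$ to $Z$, put
\[\mathcal E(v,u)=\int\sum_yw(x,y)\,d(v(x),c(x,y)u(y))^2\,d\mu(x),\qquad\mathcal E(u)=\mathcal E(u,u).\]
This is symmetric in $u$ and $v$ by \eqref{eq-transport}.
Given $u$ and $x$, let $p_y=c(x,y)u(y)$, and let $b(x)$ be the barycentre of $p_y$ in the link of $x$.
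Flatness gives $d(p_y,p_z)=d(u(y),c(y,z)u(z))$.
By \eqref{eq-transport}, the integral of $m(x)\E d(p_y,p_z)^2$ is therefore $\mathcal E(u)$.
It follows that $\mathcal E(b,u)\leq\rho\,\mathcal E(u)$.

Let $u'(x)$ be the midpoint of $u(x)$ and $b(x)$.
By convexity of the metric,
\[d(u'(x),c(x,y)u'(y))\leq\tfrac12d(b(x),c(x,y)u(y))+\tfrac12d(u(x),c(x,y)b(y)).\]
Hence $\mathcal E(u')\leq\mathcal E(b,u)\leq\rho\,\mathcal E(u)$.
Moreover, \eqref{eq-variance} gives $\int m\,d(u,u')^2d\mu\leq\frac14\mathcal E(u)$.
Start with the constant map $o$ and iterate $u\mapsto u'$.
The resulting sequence is Cauchy in $L^2$, and its limit has energy zero.
\end{proof}

For a finite complex, an action of $\pi_1(Y)$ on $Z$ is the holonomy of a flat cocycle, and the value of an invariant section at the base vertex is a fixed point.
The next lemma lets us use this for arbitrary models.

\begin{lemma}\label{lem-cover}
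Let $\Gamma_n$ act isometrically on a geodesic space $\tilde X_n$, with every non-trivial element moving every point by at least $r_n\to\infty$.
Let $Y$ be a model of $\bigsqcup_n\Gamma_n\backslash\tilde X_n$.
Then $\pi_1(Y_n)$ surjects onto $\Gamma_n$ for all large $n$.
\end{lemma}
\begin{proof}
Let $f$ be the coarse equivalence from $Y$, and choose a lift $\tilde f(y)\in\tilde X_n$ of each $f(y)$.
Choose $K$ such that adjacent vertices have images at distance less than $K$, and every point is at distance less than $K$ from the image.
Suppose $r_n>3K$.
For each edge there is then a unique $c(x,y)\in\Gamma_n$ with $d(\tilde f(x),c(x,y)\tilde f(y))<K$, and $c$ is flat.
It defines a covering of $Y_n$ with vertices $\Gamma_n\times Y_n$, in which $(\gamma,x)$ is joined to $(\gamma c(x,y),y)$.
We must show that this covering is connected.

Map $(\gamma,y)$ to $\gamma\tilde f(y)$.
The image is $K$-dense in a geodesic space, so it suffices to connect two vertices whose images are within distance $2K+1$.
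Their projections to $Y_n$ are joined by a path of length at most $K'$, where $K'$ does not depend on $n$.
Lift this path from the first vertex.
It ends at a translate of the second by an element that moves some point by at most $KK'+2K+1$.
For large $n$ this element is trivial.
\end{proof}

We verify contraction in tangent cones.
In the tangent cone $T_bZ$ write $\ip\xi\eta=|\xi||\eta|\cos\angle(\xi,\eta)$, so that $d(\xi,\eta)^2=|\xi|^2+|\eta|^2-2\ip\xi\eta$.
A map $y\mapsto\xi_y$ from a link to $T_bZ$ is \emph{balanced} if $\E\ip{\xi_y}\zeta\leq0$ for all $\zeta\in T_bZ$.

\begin{lemma}\label{lem-tangent}
Suppose there is $\kappa<1/2$ such that $\E\ip{\xi_y}{\xi_z}\leq\kappa\E|\xi_y|^2$ for all balanced maps from links of $Y$ to tangent cones of $Z$.
Then $Y$ is contracting for $Z$.
In particular, this holds if $Z$ is a Hadamard manifold and $\lambda(Y)<1/2$.
\end{lemma}
\begin{proof}
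Let $b$ be the barycentre of $p_y$, and put $\xi_y=\log_bp_y$.
This map is balanced by the first variation formula.
The logarithm is $1$-Lipschitz and preserves the distance to $b$, so
\[\E d(p_y,p_z)^2\geq\E d(\xi_y,\xi_z)^2\geq2(1-\kappa)\E d(p_y,b)^2.\]
In a manifold, balanced means $\E\xi_y=0$, so we can take $\kappa=\lambda(Y)$.
\end{proof}

\section{Buildings}
Let $T$ be a tangent cone of a building, and consider a non-zero balanced map to $T$ from a link in a tripartite complex $Y$ with $\lambda(Y)\leq\lambda$.
Ordering the link by type gives a pair $(\xi,\eta)$ of random points of $T$.
After scaling, it satisfies
\begin{equation}\label{eq-normal}
\E|\xi|^2+\E|\eta|^2=2,\qquad\E\ip\xi\zeta+\E\ip\eta\zeta\leq0\quad(\zeta\in T).
\end{equation}
To apply Lemma \ref{lem-tangent} we need a bound $\E\ip\xi\eta\leq\kappa<1/2$.
We write $\E'$ for the expectation when $\xi$ and $\eta$ are sampled independently.

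Say that a kernel $k$ on $T\times T$ has \emph{size at most $A$} if it is a finite sum of Euclidean inner products $\ip{F_i(\xi)}{G_i(\eta)}$ with $|F_i(\xi)|\leq|\xi|$, $|G_i(\eta)|\leq A_i|\eta|$ and $\sum_iA_i\leq A$.
Applying \eqref{eq-cov} in each coordinate, followed by Cauchy--Schwarz, gives
\begin{equation}\label{eq-size}
|\E k(\xi,\eta)-\E'k(\xi,\eta)|\leq A\lambda.
\end{equation}

\begin{lemma}\label{lem-soft}
\begin{enumerate}[(i)]
\item Let $\omega$ be a random point of $T$ with barycentre $\zeta$.
Then $\E\ip\omega\zeta=|\zeta|^2$, and $\E\ip\nu\omega\leq\ip\nu\zeta$ for every $\nu\in T$.
\item If the inner product of $T$ has size at most $A$, then $\E\ip\xi\eta\leq A\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
The identity in (i) holds because $\E d(\omega,t\zeta)^2$ is minimal at $t=1$.
Given this, the inequality is \eqref{eq-variance} written in terms of inner products.
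For (ii), let $\zeta$ be the barycentre of $\eta$.
By (i) and \eqref{eq-normal}, $\E'\ip\xi\eta\leq\E\ip\xi\zeta\leq-|\zeta|^2\leq0$.
Now use \eqref{eq-size}.
\end{proof}

Let $Z$ be an $\tilde A_2$-building of order $q$.
Away from the vertices, a tangent cone is the product of a line with a union of rays.
If $h$ is the coordinate on the line and $r$ the coordinate on the ray $e$, the inner product is $hh'-rr'+2rr'[e=e']$.
Here brackets denote the indicator of a statement.
This kernel has size at most $3$.

At a vertex, $T$ is the cone over the incidence graph of a projective plane of order $q$, with edges of length $\pi/3$.
Fix for every $\xi\in T$ a point $p$ and a line $\ell\ni p$ whose sector contains $\xi$.
Then $\xi=ap+b\ell$ with $a,b\geq0$, and $|\xi|^2=a^2+ab+b^2$.
Write $\eta=a'p'+b'\ell'$ in the same way.
Any two sectors lie in a common flat plane, so
\begin{equation}\label{eq-ip}
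\ip\xi\eta=-W(\xi,\eta)+\tfrac32\big(aa'[p=p']+bb'[\ell=\ell']\big)+\tfrac32\big(ab'[p\in\ell']+ba'[p'\in\ell]\big),
\end{equation}
where
\[W(\xi,\eta)=\tfrac12aa'+\tfrac12bb'+ab'+ba'\geq\tfrac12|\xi||\eta|.\]
We call the two brackets in \eqref{eq-ip} the \emph{equality term} and the \emph{incidence term}.
The kernel $W$ has size at most $3/2$, and the equality term has size at most $1$.
Since $[p\in\ell']$ is the inner product of the indicator functions of $\{p\}$ and $\ell'$, the incidence term has size at most $\sqrt{q+1}$.
So at every point of $Z$,
\begin{equation}\label{eq-rough}
\E\ip\xi\eta\leq\left(3+\tfrac32\sqrt{q+1}\right)\lambda.
\end{equation}
This loses a factor $3$ asymptotically.
The following estimate recovers it.

\begin{proposition}\label{prop-sharp}
Let $T$ be the tangent cone at a vertex, and suppose $\lambda\leq\theta/\sqrt q$ with $0\leq\theta\leq1$.
Then
\[\E\ip\xi\eta\leq\frac12-\frac{(1-\theta)^2}8+O(q^{-1/3}),\]
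where the implied constant is absolute.
\end{proposition}
\begin{proof}
Put $\tau=q^{-1/3}$, so that $\lambda\leq\lambda\tau^{-1/2}\leq\tau$.
Give a set $S$ of points the mass $\E a[p\in S]+\E a'[p'\in S]$.
The total mass is at most $2$.
As long as there is a line whose points outside the previously marked lines have mass greater than $\tau$, mark such a line.
This marks lines $m_1,\ldots,m_K$ with $K\leq2/\tau$.
Call a point \emph{generic} if it lies on no marked line.
The generic points of any line have mass at most $\tau$, and in particular so does each generic point.
Dually, using $b$ and $b'$, mark at most $2/\tau$ points and define generic lines.

Let $a_1=a$ if $p$ is generic and $a_1=0$ otherwise.
Define $b_1$ similarly, and put
\[\xi_1=a_1p+b_1\ell,\qquad\xi_0=(a-a_1)p+(b-b_1)\ell.\]
Define $a_1',b_1',\eta_1,\eta_0$ in the same way.
By \eqref{eq-ip}, $\ip\xi\eta=\sum_{i,j}\ip{\xi_i}{\eta_j}$.
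We write
\[s=\E|\xi_0|,\qquad t=\E|\eta_0|,\qquad u=\E|\xi_1|,\qquad v=\E|\eta_1|.\]

We first show that
\begin{equation}\label{eq-indep}
\E\ip{\xi_i}{\eta_j}=\E'\ip{\xi_i}{\eta_j}+O(\tau)\qquad\text{for }(i,j)\neq(1,1).
\end{equation}
By \eqref{eq-size} it suffices to check that the incidence term has size $O(\tau^{-1/2})$.
Each of its two summands involves a non-generic point or a non-generic line, so by duality we may consider a non-generic point $p$ and an arbitrary line $\ell'$.
Choose $k(p)$ with $p\in m_{k(p)}$.
Take orthonormal vectors $e_{k,x}$, where $1\leq k\leq K$ and $x$ is a point or the symbol $*$.
Let $x_k(\ell')$ be the point $\ell'\cap m_k$ if $\ell'\neq m_k$, and $*$ otherwise.
Then
\[[p\in\ell']=\Big\langle e_{k(p),p}+e_{k(p),*},\ \sum_ke_{k,x_k(\ell')}\Big\rangle.\]
The two vectors have norms $\sqrt2$ and $\sqrt K$, which proves \eqref{eq-indep}.

Next we estimate these three terms.
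For fixed $\zeta\in T$, formula \eqref{eq-ip} and the definition of genericity give $\E\ip{\xi_1}\zeta\leq(-\frac12u+6\tau)|\zeta|$, and similarly for $\eta_1$.
Hence
\[\E'\ip{\xi_1}{\eta_0}+\E'\ip{\xi_0}{\eta_1}\leq-\tfrac12(tu+sv)+O(\tau).\]
Let $J=\E'\ip{\xi_0}{\eta_0}$, so $J\leq st$.
If $\zeta$ is the barycentre of $\eta_0$, then Lemma \ref{lem-soft}(i) and \eqref{eq-normal} give
\[J\leq\E\ip{\xi_0}\zeta\leq-|\zeta|^2-\E\ip{\xi_1}\zeta-\E\ip{\eta_1}\zeta\leq(u+v)|\zeta|-|\zeta|^2\leq\tfrac14(u+v)^2.\]
The geometric mean of the two upper bounds on $J$ is at most $\frac14(s+t)(u+v)$.
Together with \eqref{eq-indep}, we obtain
\begin{equation}\label{eq-three}
\sum_{(i,j)\neq(1,1)}\E\ip{\xi_i}{\eta_j}\leq\tfrac14(su+tv)+O(\tau).
\end{equation}

It remains to treat $\ip{\xi_1}{\eta_1}$.
Let $I$ be the expectation of its incidence term.
Under $\E'$, the equality term and the incidence term both have expectation $O(\tau)$, by genericity.
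So by \eqref{eq-size} the equality term has expectation $O(\tau)$, and
\[I\leq\lambda\sqrt{q+1}+O(\tau)\leq\theta+O(\tau).\]
We also have
\[I\leq\E(a_1b_1'+b_1a_1')\leq\E|\xi_1||\eta_1|\leq uv+O(\tau),\]
and the first of these inequalities shows that $I\leq\E W(\xi_1,\eta_1)$.
Thus $\E\ip{\xi_1}{\eta_1}\leq\frac12I+O(\tau)$.
Adding \eqref{eq-three} gives
\[\E\ip\xi\eta\leq B+O(\tau),\qquad B=\tfrac14(su+tv)+\tfrac12\min\{uv,\theta\}.\]

Finally, $|\xi|^2=|\xi_0|^2+|\xi_0||\xi_1|+|\xi_1|^2$, and similarly for $\eta$.
By Jensen's inequality and \eqref{eq-normal},
\[s^2+su+u^2+t^2+tv+v^2\leq2.\]
Put $r=\sqrt{s^2+t^2}$.
Using $uv\leq\frac12(u^2+v^2)$ we get $B\leq\frac12-\frac14r^2$.
Using $u^2+v^2\leq2$ we get $B\leq\frac{\sqrt2}4r+\frac12\theta$.
Apply the first bound if $r\geq1-\theta$ and the second otherwise.
As $\frac12-\frac{\sqrt2}4>\frac18$, both cases give $B\leq\frac12-\frac18(1-\theta)^2$.
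\end{proof}

\fixedpoint
\begin{proof}
Take $C\geq2$, so that the hypothesis forces $q>64$.
Put $\theta=\lambda(Y)\sqrt q$.
Then $(1-\theta)^2>C^2q^{-1/3}$.
If $C$ is large enough, Proposition \ref{prop-sharp} gives a bound $\kappa<1/2$ for the tangent cones at vertices.
At the other points, Lemma \ref{lem-soft} gives the bound $3\lambda(Y)<3/8$.
By Lemma \ref{lem-tangent}, $Y$ is contracting for the building, and Proposition \ref{prop-section} provides a fixed point.
\end{proof}

\ramanujan
\begin{proof}
For large $n$ the quotient is a tripartite complex.
Its links are incidence graphs of projective planes of order $q$, which have second eigenvalue $\sqrt q/(q+1)$.
This gives the upper bound.

Let $Y$ be any tripartite model.
By Lemma \ref{lem-cover}, for large $n$ the group $\pi_1(Y_n)$ acts on $Z_n$ without a fixed point.
The first lower bound now follows from Theorem \ref{thm-fixed-point}.
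The second follows in the same way from \eqref{eq-rough}.
\end{proof}

Recall that a \emph{box space} of a finitely generated group $\Gamma$ is the disjoint union of the Cayley graphs of $\Gamma/N_n$, for a decreasing sequence of finite index normal subgroups with trivial intersection.

\begin{proposition}\label{prop-linear}
Every box space $X$ of an infinite finitely generated linear group has $\lambda(X)>0$.
\end{proposition}
\begin{proof}
Embed $\Gamma$ in $\SL_d(R)$ for a finitely generated domain $R$.
Every infinite subset of $R$ becomes unbounded under some embedding of $R$ in a local field \cite[Lemma 2.1]{BreGel}.
So $\Gamma$ is unbounded in $\SL_d(k)$ for some local field $k$, and no $N_n$ fixes a point in the associated symmetric space or building $Z$.
By Lemma \ref{lem-cover} and Proposition \ref{prop-section}, if $Y$ is a model then $Y_n$ is not contracting for $Z$ when $n$ is large.

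If $k$ is archimedean, Lemma \ref{lem-tangent} gives $\lambda(X)\geq1/2$.
Otherwise $Z$ has finitely many tangent cones up to isometry.
Each is a finite union of Euclidean sectors, and the inner product is bilinear on every pair of sectors.
So the inner products have size at most some $A$, and Lemma \ref{lem-soft} gives $\lambda(X)\geq1/(2A)$.
\end{proof}

\section{A space with link constant zero}
We combine expanders of the type introduced by Kassabov \cite{Kas} with the coset complexes of Kaufman and Oppenheim \cite{KauOpp}.
The estimate for Heisenberg groups is that of Ershov and Jaikin-Zapirain \cite{ErsJai}.
The point is to choose generators for which arbitrarily large fields appear at bounded distance.

\vanishing
\begin{proof}
Let $R_n$ be the endomorphism ring of $(\mathbb F_2^2)^{\otimes n}$.
Let $A\cong M_2(\mathbb F_2)$ act on the first tensor factor, and let $\sigma\in R_n$ permute the factors cyclically.
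The set $S=A\cup\{\sigma,\sigma^{-1}\}$ generates $R_n$ as a ring.
Hence the elementary matrices $e_{ij}(s)$, for $s\in S$ and distinct $i,j\in\{1,2,3\}$, generate $G_n=\SL_{3\cdot2^n}(\mathbb F_2)\subseteq M_3(R_n)$.
Let $X_n$ be the Cayley graph.

Fix $k$ and let $n\geq k$.
The conjugates $\sigma^iA\sigma^{-i}$ with $0\leq i<k$ generate a unital copy of $M_{2^k}(\mathbb F_2)$.
It contains a unital subfield $K$ of order $Q=2^{2^k}$.
Let $V$ be the additive span of $KSK$, and put
\[H_1=e_{12}(K),\qquad H_2=e_{23}(K),\qquad H_3=e_{31}(V),\qquad H_{ij}=\langle H_i,H_j\rangle.\]
The orders of these groups are bounded independently of $n$.
Let $Y_n$ have vertex set $G_n/H_{12}\sqcup G_n/H_{23}\sqcup G_n/H_{31}$, where each $g\in G_n$ contributes weight $1$ to the triangle $\{gH_{12},gH_{23},gH_{31}\}$.

Each element of $V$ is a polynomial in $S$ whose size is bounded in terms of $k$.
By the commutator relations, the elements of the $H_i$ therefore have bounded length in $X_n$.
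Conversely, $e_{12}(1),e_{23}(1),e_{31}(1)$ generate $\SL_3(\mathbb F_2)$, which contains the permutation matrices.
Since $S\subseteq V$, every $e_{ij}(s)$ has bounded length in $H_1\cup H_2\cup H_3$.
So $(Y_n)_{n\geq k}$ is a tripartite model of $\bigsqcup_{n\geq k}X_n$.

In the link of the vertex $H_{ij}$, the functions on the two sides pull back to right $H_i$-invariant and right $H_j$-invariant functions on $H_{ij}$.
It suffices to bound the product of the two averaging projections in each non-trivial irreducible representation of $H_{ij}$.
Consider $H_{23}$, with projections $P_2$ and $P_3$.
We have $[e_{23}(x),e_{31}(v)]=e_{21}(xv)$, and $e_{21}(V)$ is central, so it acts by a character $\chi$ of $V$.
If $\chi$ is trivial, the projections commute and their product is zero.
Otherwise the characters $v\mapsto\chi(xv)$ are distinct for distinct $x\in K$.
The $Q$ conjugates $hP_3h^{-1}$, $h\in H_2$, are then pairwise orthogonal, and
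\[P_2P_3P_2=P_2\Big(\frac1Q\sum_{h\in H_2}hP_3h^{-1}\Big)P_2\leq\frac1Q.\]
The other two groups are treated in the same way, as $V$ is a $K$-bimodule.
Thus $\lambda(X)\leq Q^{-1/2}$ for every $k$.
\end{proof}

\section{Manifolds}
\begin{proposition}\label{prop-manifolds}
Let $M_n$ be closed connected Riemannian manifolds of a fixed positive dimension, with sectional curvature in $[-1,0]$ and injectivity radius tending to infinity.
Then every model $Y$ of $\bigsqcup_nM_n$ has $\lambda(Y)\geq1/2$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem-cover}, for large $n$ the group $\pi_1(Y_n)$ acts on the universal cover of $M_n$ without a fixed point.
Apply Lemma \ref{lem-tangent} and Proposition \ref{prop-section}.
\end{proof}

For example, take a residual tower of normal covers of a closed, irreducible, locally symmetric manifold whose isometry group upstairs is simple and of rank at least two.
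It is coarsely equivalent to a box space of a group with property (T), so it has geometric property (T) by \cite{WilYu14,Win}.
Nevertheless, Proposition \ref{prop-zuk} applies to none of its models.

\section{Warped systems}
Let $\Gamma$ have a finite symmetric generating set $S$ and act by $C^1$ diffeomorphisms on a closed connected Riemannian manifold $(M,d_M)$ of dimension $d\geq1$.
For $t\in\mathbb N$, give $M$ the largest metric that is at most $t\,d_M$ and in which every $s\in S$ moves points by at most $1$.
The \emph{warped system} is the disjoint union of these spaces.

We use the following discretisation; see \cite{Vig}.
Let $X_t$ be a maximal $1/t$-separated subset of $M$.
Join $x$ and $y$ by a \emph{short edge} if $d_M(x,y)\leq3/t$, and also join them if $d_M(sx,y)\leq1/t$ for some $s\in S$.
These graphs have bounded degree, and their union is coarsely equivalent to the warped system.
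The short edges alone connect $X_t$, with distances at most $t\,d_M+1$.

\begin{example}\label{ex-torus}
Let $\SL_3(\mathbb Z)$ act on $\mathbb R^3/\mathbb Z^3$.
The points of order dividing $t$ form an invariant net.
So the warped system is coarsely equivalent to the union of the Schreier graphs of $\mathbb Z^3\rtimes\SL_3(\mathbb Z)$ on $(\mathbb Z/t)^3$.
This group has property (T), and its Laplacian maps to the Laplacian of the graphs.
Hence the warped system has geometric property (T).
\end{example}

Let $(\Omega,\mu)$ be the ultraproduct of the graphs $X_t$, and write $x\sim y$ if $x$ and $y$ lie in the same component.
All limits below are taken along the ultrafilter.

\begin{lemma}\label{lem-affine}
After removing a null union of components, there is a measurable map $c$ from $\{(x,y)\mid x\sim y\}$ to the group of invertible affine maps of $\mathbb R^d$ with the following properties.
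\begin{enumerate}[(i)]
\item We have $c(x,y)c(y,z)=c(x,z)$.
\item On pairs at bounded distance, $c$ takes values in a compact set.
\item If $x$ and $y$ are connected by short edges, then $|c(x,y)(0)|=\lim t\,d_M(x_t,y_t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $x\in X_t$ choose an orthonormal frame $e_x\colon\mathbb R^d\to T_xM$, and put $\varphi_x(v)=\exp_x(e_xv/t)$.
The generators are Lipschitz.
So if $x\sim y$, there is $\gamma\in\Gamma$ with $\lim t\,d_M(x_t,\gamma y_t)<\infty$.
Both the length of $\gamma$ and this limit can be bounded in terms of the distance between $x$ and $y$.
As $\gamma$ is a $C^1$ diffeomorphism, the locally uniform limit
\[c_\gamma(x,y)=\lim\varphi_{x_t}^{-1}\circ\gamma\circ\varphi_{y_t}\]
exists and is an invertible affine map.
It is measurable, and $c_\gamma(x,y)c_{\gamma'}(y,z)=c_{\gamma\gamma'}(x,z)$.
All three properties follow once we show that $c_\gamma(x,y)$ does not depend on $\gamma$.
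As $\Gamma$ is countable, it suffices to fix $\gamma$ and prove that $c_\gamma(y,y)$ is the identity for almost every $y$ at which it is defined.

Let $p(y)=\lim y_t\in M$.
The balls of radius $1/(2t)$ around the points of $X_t$ are disjoint, and $|X_t|$ is comparable to $t^d$.
Hence $p_*\mu$ is bounded by a multiple of the volume.
If $c_\gamma(y,y)$ is defined, then $p(y)$ is fixed by $\gamma$.
Consider the closed set
\[F=\{z\in M\mid\gamma z=z\text{ and }D_z\gamma=\mathrm{id}\}.\]
It contains every Lebesgue density point of the fixed set of $\gamma$.
So we may assume that $p(y)\in F$.

For $\epsilon>0$ and large $t$, the proportion of points of $X_t$ whose distance to $F$ lies in $(1/t,\epsilon]$ is at most a constant times the volume of $\{z\mid0<d_M(z,F)\leq2\epsilon\}$.
This volume tends to zero with $\epsilon$.
So for almost every $y\in p^{-1}(F)$, we have $d_M(y_t,F)\leq1/t$ along the ultrafilter.
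By uniform continuity of the derivative, $d_M(\gamma z,z)=o(d_M(z,F))$ as $z$ approaches $F$.
Therefore $c_\gamma(y,y)$ is the identity.
\end{proof}

\warped
\begin{proof}
Suppose that $Y$ is a model with $\lambda(Y)<1/2$.
The affine group is a closed subgroup of $\GL_{d+1}(\mathbb R)$, so it acts properly on the Hadamard manifold $Z=\GL_{d+1}(\mathbb R)/\mathrm O(d+1)$.

Let $f\colon Y\to\bigsqcup_tX_t$ be a coarse equivalence with coarse inverse $g$.
Both maps have uniformly bounded fibres.
They therefore induce measurable maps of the ultraproducts under which null sets have null preimages.
With $c$ as in Lemma \ref{lem-affine}, the formula $c(fy,fy')$ defines a flat cocycle on the ultraproduct of $Y$.
By Lemma \ref{lem-tangent} and Proposition \ref{prop-section}, it has an invariant section $u$.
Put $v(x)=c(x,fgx)u(gx)$ for $x\in\Omega$.
Outside a null union of components, we then have $v(x)=c(x,y)v(y)$ whenever $x\sim y$.

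Choose $L$ such that $A=\{x\in\Omega\mid d(o,v(x))\leq L\}$ has positive measure.
If $x,y\in A$ and $x\sim y$, then $d(o,c(x,y)o)\leq2L$.
By properness and Lemma \ref{lem-affine}(iii), two points of $A$ that are connected by short edges are at uniformly bounded distance.
So there is $N$ such that each component of the graph of short edges contains at most $N$ points of $A$.

These components are infinite.
Let each $x\in A$ send one unit of mass to every point that it reaches by at most $r$ short edges.
Then each point of $A$ sends at least $r$, and each point of $\Omega$ receives at most $N$.
By \eqref{eq-transport}, $r\mu(A)\leq N$ for all $r$, which is a contradiction.
The last statement follows from Lemma \ref{lem-half}.
\end{proof}

Two questions remain open.

\begin{question}
Is $\lambda(X)=\sqrt q/(q+1)$ in Theorem \ref{thm-ramanujan}?
Does the lower bound persist for models that are not tripartite and whose links have large negative eigenvalues?
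\end{question}

\begin{question}
Suppose that $X$ has geometric property (T) but no model with $\lambda(Y)<1/2$.
Is this always witnessed by a cocycle without invariant sections, with values in the isometry group of a possibly infinite-dimensional Hadamard manifold?
\end{question}

\end{document}
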